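\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}\def\R{\mathbf{R}}\def\T{\mathbf{T}}\def\E{\mathbf{E}}
\def\ab{\textup{ab}}\def\HS{\textup{HS}}
\def\pl{\operatorname{pl}}\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}\def\Re{\operatorname{Re}}
\def\M{\mathfrak{M}}\def\N{\mathfrak{N}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}\def\cR{\mathcal{R}}\def\cZ{\mathcal{Z}}

\begin{document}

\title{An asymptotic for plexes in group tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard, Manners, and Mrazovi\'c found the asymptotic number of transversals in the multiplication table of a finite group. We extend their theorem to $k$-plexes, for every $k$ and every group. If $|G|=n$ and $1\le k\le n-1$, the number of $k$-plexes is $(e^{-3/2}+o(1))\,|G^\ab|\binom nk^{3n}\binom{n^2}{kn}^{-2}$, uniformly in $k$, unless $k$ is odd and $G$ fails the Hall--Paige condition, in which case there are none. We also count partitions of the table into at most $n^c$ plexes of arbitrary prescribed sizes.
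\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-plex} in a Latin square of order $n$ is a set of $kn$ cells that meets every row, column, and symbol exactly $k$ times. A $1$-plex is a transversal, and the transversals of the multiplication table of a group $G$ are the graphs of its complete mappings.

In a group table there is an obstruction. Let $\sigma$ be the image of $\prod_{g\in G}g$ in $G^\ab$. Inversion permutes $G$, so $\sigma^2=1$. Multiplying over the cells of a $k$-plex gives $\sigma^k\sigma^k=\sigma^k$, so $\sigma^k=1$. We call such $k$ \emph{admissible}. The \emph{Hall--Paige condition} is that $\sigma=1$. When it holds every $k$ is admissible, and when it fails the admissible $k$ are the even ones.

This is the only obstruction to existence. For $k=1$ that is the Hall--Paige conjecture, proved by Wilcox, Evans, and Bray (see \cite{Ev}, and \cite{MP} for a combinatorial proof for large groups). For general $k$ see Wanless \cite{Wa} and Vaughan-Lee and Wanless \cite{VW}. The counting problem for $k=1$ was solved by Eberhard, Manners, and Mrazovi\'c.

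\begin{theorem}[{\cite[Theorem 1.2]{EMM}}]\label{thm:emm}
A group $G$ of order $n$ with $\sigma=1$ has $(e^{-1/2}+o(1))\,|G^\ab|\,n!^2/n^n$ complete mappings.
\end{theorem}

The same authors later counted transversals in quasirandom Latin squares \cite{EMM2}, and Taranenko \cite{Ta} counted plexes in iterated quasigroups of fixed order and growing dimension. We know of no earlier asymptotic for $k$-plexes in large group tables with $2\le k\le n-2$. We prove one formula that covers the whole range.

\begin{theorem}\label{thm:plex}
There is an absolute constant $c>0$ with the following property. If $G$ is any group of order $n$ and $1\le k\le n-1$ is admissible, then the number of $k$-plexes in the table of $G$ is
\[
\bigl(e^{-3/2}+O(n^{-c})\bigr)\,|G^\ab|\binom nk^{3n}\binom{n^2}{kn}^{-2}.
\]
The implied constant is absolute.
\end{theorem}

Since $\binom{n^2}{n}\sim e^{-1/2}n^{2n}/n!$, the case $k=1$ is Theorem~\ref{thm:emm}. (We use one estimate from \cite{EMM}, and for $k=1$ that paper has a better error term.) The case $k=2$ says that every group of order $n$, whether or not it has a complete mapping, has
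\[
(e^{-1/2}+o(1))\,|G^\ab|\,\frac{(2n)!^2}{8^n n^{2n}}
\]
$2$-plexes.

\subsection{Partitions into plexes}

The complement of a plex is a plex, so Theorem~\ref{thm:plex} is the case $r=2$ of the following result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a group of order $n$, let $r\le n^c$, and let $k_1,\dots,k_r$ be admissible positive integers with sum $n$. The number of ordered partitions of the table of $G$ into a $k_1$-plex, \dots, a $k_r$-plex is
\[
\bigl(1+O(n^{-c})\bigr)\bigl(e^{-3/2}|G^\ab|\bigr)^{r-1}
\binom{n}{k_1,\dots,k_r}^{3n}\binom{n^2}{k_1n,\dots,k_rn}^{-2}.
\]
\end{theorem}

Taking sizes $(1,\dots,1,n-m)$ and expanding the multinomial coefficients gives a second extension of Theorem~\ref{thm:emm}.

\begin{corollary}
If $\sigma=1$ and $m\le n^c-1$, the number of ordered $m$-tuples of complete mappings of $G$, no two of which agree anywhere, is
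\[
\bigl(1+O(n^{-c})\bigr)\,e^{-m^2/2}\bigl(|G^\ab|\,n!^2/n^n\bigr)^m.
\]
\end{corollary}

Theorem~\ref{thm:main} allows parts of all sizes, but it does not allow every number of parts. In particular we do not reach $r=n$, which would count orthogonal mates, and we do not claim that the formula persists there. For the number of mates of a random Latin square, up to a factor $e^{o(n^2)}$, see Hou and Zhang \cite{HZ}.

\subsection{A heuristic for the formula}

A random set of $kn$ cells meets each row $k$ times with probability $\binom nk^n/\binom{n^2}{kn}$. If the row, column, and symbol conditions were independent there would be $\binom nk^{3n}\binom{n^2}{kn}^{-2}$ plexes. Any two of the conditions define a regular bipartite graph, and for these the independence estimate is known to need a correction of $e^{-1/2}$ \cite{MW,CM,LW}. There are three pairs, which suggests $e^{-3/2}$. Finally, the rows and columns determine the product of the symbols in $G^\ab$, which suggests a factor $|G^\ab|$ or $0$.

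Seen this way, Theorem~\ref{thm:main} is an analogue of the formula conjectured by Hasheminezhad and McKay \cite{HM} for factorisations of complete bipartite graphs, and proved by them in several ranges. Regular subgraphs of complete multipartite hypergraphs were counted by Isaev, Makai, and McKay \cite{IMM}.

\subsection{Layout of the paper}

Section~\ref{sec:prelim} contains two probabilistic lemmas. Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to a statement about sparse plexes and a statement about dense plexes. These are proved in Sections~\ref{sec:sparse} and~\ref{sec:dense}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We assume throughout that $n$ is large. The letter $C$ and the constants implied by $O(\cdot)$ and $\ll$ are absolute. We write $(n)_j$ for the falling factorial and $\|\cdot\|_m$ for the $L^m$ norm of a random variable.

After inverting the symbols, the table of $G$ is
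\[
L=\{(x,y,z)\in V_1\times V_2\times V_3: xyz=1\},
\]
where $V_1,V_2,V_3$ are disjoint copies of $G$. The elements of $V=V_1\cup V_2\cup V_3$ are called \emph{lines}. Given scalars $(a_v)_{v\in V}$ and a cell $e=(x,y,z)$, put $a^e=a_xa_ya_z$.

For a function $\varphi$ on a finite group and an irreducible unitary representation $\rho$, put $\widehat\varphi(\rho)=\E_x\varphi(x)\rho(x)$. Then $\E|\varphi|^2=\sum_\rho\dim\rho\,\|\widehat\varphi(\rho)\|_\HS^2$ and
\begin{equation}\label{eq:fourier}
\E_{xyz=1}\,\varphi_1(x)\varphi_2(y)\varphi_3(z)
=\sum_\rho\dim\rho\,\tr\bigl(\widehat\varphi_1(\rho)\widehat\varphi_2(\rho)\widehat\varphi_3(\rho)\bigr).
\end{equation}

\subsection{Positive representations}

We will integrate polynomials against products of $3n$ complex measures, where the triangle inequality loses too much. The next lemma replaces each measure by a probability measure with the same holomorphic moments. The existence of such replacements is known from physics; see Salcedo \cite{Sa} and Weingarten \cite{We}.

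\begin{lemma}\label{lem:pos}
Let $\mu$ be a compactly supported complex measure on $\C^d$ with total mass $1$ and total variation $K$. There is a random vector $\xi=\lambda\zeta$, where $\zeta$ has law $|\mu|/K$ and $\lambda$ is a scalar with $|\lambda|=2K+1$, such that $\E P(\xi)=\int P\,d\mu$ for every holomorphic polynomial $P$.
\end{lemma}

\begin{proof}
Write $d\mu=h\,d|\mu|/K$ with $|h|=K$. Given $\zeta$, choose $\lambda$ on the circle $|\lambda|=2K+1$ with density $1+2\Re\bigl(h(\zeta)\sum_{j\ge1}\lambda^{-j}\bigr)$ relative to the uniform measure. This density is nonnegative, and $\E(\lambda^j\mid\zeta)=h(\zeta)$ for $j\ge1$. This proves the claim for homogeneous $P$ of positive degree, and for constant $P$ it is trivial.
\end{proof}

\subsection{Moments of multilinear forms}

\begin{lemma}\label{lem:mom}
Let $(\xi_v)_{v\in V}$ be independent complex random variables of mean zero with $\|\xi_v\|_m\le K\sqrt m$ for all $m\ge2$. For $m\ge2$, any coefficients $b$, and any $H\subset L$,
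\begin{gather*}
\Bigl\|\sum_v b_v\xi_v\Bigr\|_m\ll K\sqrt m\Bigl(\sum|b_v|^2\Bigr)^{1/2},\qquad
\Bigl\|\sum_{x\in V_1,\,y\in V_2}b_{xy}\xi_x\xi_y\Bigr\|_m\ll K^2m\|b\|_\HS,\\
\Bigl\|\sum_{e\in H}\xi^e\Bigr\|_m\ll K^3\bigl(nm^{1/2}+n^{1/2}m^{3/2}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is Khintchine's inequality for subgaussian variables. The second follows by applying it twice, with Minkowski's inequality.

For the third we may assume the variables are real, by splitting into eight terms. The first bound is sharp for standard Gaussians. Applying it conditionally to $V_1,V_2,V_3$ in turn, we may therefore replace all variables by standard Gaussians at a cost of $O(K^3)$. By Lata\l a \cite[Theorem 1]{La}, a trilinear form in three independent standard Gaussian vectors, with real coefficient array $b$, has $L^m$ norm $O(m^{1/2}\|b\|_\HS+m^{3/2}\|b\|_*)$. Here $\|b\|_*$ is the largest operator norm of the three matrices obtained by merging two of the indices. For $b=1_H$ each of these matrices has rows with disjoint supports of size at most $n$. Hence $\|b\|_*\le n^{1/2}$, and $\|b\|_\HS\le n$.
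\end{proof}

We also use McDiarmid's inequality: if changing one of $3n$ independent variables changes a function by at most $b$, then the function deviates from its mean by $sb\sqrt n$ or more with probability $O(e^{-s^2/C})$.

\section{Outline of the proof}\label{sec:outline}

Put $\kappa=n^{1/100}$. If $H\subset L$ is a $D$-plex and $k_1+\dots+k_r=D$, let $\pl(H;k_1,\dots,k_r)$ be the number of ordered partitions of $H$ into plexes of these sizes, and let
\[
\M(k_1,\dots,k_r)=\bigl(e^{-3/2}|G^\ab|\bigr)^{r-1}
\binom{D}{k_1,\dots,k_r}^{3n}\binom{Dn}{k_1n,\dots,k_rn}^{-2}.
\]
From now on $H$ is a $D$-plex with $f:=n-D\le\kappa^2$.

\begin{proposition}\label{prop:sparse}
There is an absolute $c_1>0$ such that, for admissible $1\le k\le\kappa$,
\[
\pl(H;k,D-k)=\bigl(1+O(n^{-c_1})\bigr)\M(k,D-k).
\]
\end{proposition}

\begin{proposition}\label{prop:dense}
Let $c>0$ be a sufficiently small constant and $2\le r\le n^c$. If $k_1,\dots,k_r\ge\kappa$ are admissible and have sum $D$, then
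\[
\pl(H;k_1,\dots,k_r)=\bigl(1+O(\kappa^{-1/4})\bigr)\M(k_1,\dots,k_r).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\le\min(c_1/2,1/400)$ small enough for Proposition~\ref{prop:dense}. The sizes $k_s<\kappa$ have sum at most $\kappa^2$. Choose the corresponding parts one at a time using Proposition~\ref{prop:sparse}. If more than one part remains, choose the rest together using Proposition~\ref{prop:dense}. The main terms multiply correctly because $\M(k_1,\dots,k_r)=\M(k_1,D-k_1)\M(k_2,\dots,k_r)$. The relative error is $O(rn^{-c_1}+\kappa^{-1/4})$.
\end{proof}

The two propositions are proved along the same lines. We first discard minor arcs, which leaves one main contribution repeated once for each choice of linear characters. We then write that contribution as the integral of a polynomial against a product measure. Lemma~\ref{lem:pos} turns the integral into an expectation, which we evaluate by moment bounds and concentration.

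For sparse plexes the minor arcs are controlled by applying an estimate from \cite{EMM} to the larger group $G\times C_k$. For dense plexes we work on a torus, as in \cite{CM}, and remove its flat directions by the gauge-fixing device of Faddeev and Popov \cite{FP}.

\section{Sparse plexes}\label{sec:sparse}

In this section $k\le\kappa$ is admissible, $N=kn$, and $M=\lfloor n^{4/5}\rfloor$. For a power series $P$ in variables $(a_v)$, let $[P]$ be the coefficient of $\prod_va_v^k$. Define
\[
T=\sum_{e\in L}a^e,\qquad T_0=\frac1n\sum_{x,y,z}a_xa_ya_z,\qquad T_1=T-T_0,\qquad
\cE=\sum_{m=0}^M\frac{T_1^m}{m!},
\]
and put $\N=[e^{T_0}]=N!^2/(n^Nk!^{3n})$.

\subsection{Minor arcs}

We need the following bound for high-entropy minor arcs.

\begin{proposition}[{\cite[Proposition 6.6]{EMM}}]\label{prop:emm}
Let $\Gamma$ be a group of sufficiently large order $N$, and let $\pi\in\Gamma^N$ be a uniformly random enumeration of $\Gamma$. If $M\ge CN^{3/4}$ then
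\[
\sum_\rho\dim\rho\,\|\E\rho(\pi)\|_\HS^3\le e^{-M/C},
\]
where the sum is over the irreducible $\rho=\rho_1\otimes\dots\otimes\rho_N$ in which no one-dimensional representation of $\Gamma$ occurs $N-M$ or more times.
\end{proposition}

\begin{lemma}\label{lem:minor}
If $P=a^{e_1}\cdots a^{e_s}$ with $e_1,\dots,e_s\in L$ and $s\le n^{1/10}$, then
\[
[Pe^T]=|G^\ab|\,[P\cE e^{T_0}]+O(e^{-\sqrt n}\,\N).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the indicator of the sequences in $G^N$ that contain each element $k$ times, scaled to have mean $1$. Define $\varphi_1,\varphi_2,\varphi_3$ on $G^{N-s}$ by fixing the first $s$ arguments of $\varphi$ to be the rows, the columns, or the symbols of $e_1,\dots,e_s$. Expanding $T^{N-s}$ gives
\[
[Pe^T]=\N\,\frac{(N)_s}{n^{2s}}\;\E_{x,y,z\in G^{N-s}}\,
\varphi_1(x)\varphi_2(y)\varphi_3(z)\prod_i n1_{x_iy_iz_i=1}.
\]
Substitute $n1_{g=1}=\sum_{\rho_i}\dim\rho_i\,\tr\rho_i(g)$ in each factor. The expectation becomes the sum \eqref{eq:fourier} over representations $\rho=\bigotimes\rho_i$ of $G^{N-s}$.

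In each factor the trivial representation corresponds to $T_0$, and the others together correspond to $T_1$. So the $\rho$ with at most $M$ nontrivial factors contribute $[P\cE e^{T_0}]$. Twisting every $\rho_i$ by a linear character $\chi$ multiplies the integrand by $\prod_i\chi(x_iy_iz_i)$. On the support of $\varphi_1\varphi_2\varphi_3$ this equals $\chi(\sigma)^{3k}=1$, because $e_1,\dots,e_s\in L$. As $2M<N-s$, the $|G^\ab|$ twisted families are disjoint, and together they give the main term.

Let $\rho$ be any other representation. Parseval's identity in the first $s$ variables gives
\[
\|\widehat\varphi_j(\rho)\|_\HS^2\le n^s\sum_{\rho_0}\dim\rho_0\,\|\widehat\varphi(\rho_0\otimes\rho)\|_\HS^2
\le n^{2s}\max_{\rho_0}\|\widehat\varphi(\rho_0\otimes\rho)\|_\HS^2,
\]
where $\rho_0$ runs over the irreducible representations of $G^s$. No linear character occurs $N-M$ or more times in $\rho_0\otimes\rho$. Now let $\pi$ be a random enumeration of $\Gamma=G\times C_k$. Its projection to $G^N$ has density $\varphi$, so $\widehat\varphi(\rho')=\E\rho'(\pi)$ when $\rho'$ is inflated to $\Gamma^N$. By Proposition~\ref{prop:emm}, these $\rho$ contribute at most $n^{3s}e^{-M/C}$ to \eqref{eq:fourier}. Since $(N)_s\le n^{2s}$, the lemma follows.
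\end{proof}

\subsection{Major arcs}

\begin{lemma}\label{lem:rep}
There are independent random variables $\omega>0$ and $\xi_v\in\C$ with
\begin{gather*}
\E\xi_v=0,\quad \E\xi_v^2=-1,\quad |\xi_v|\ll\sqrt k,\quad \|\xi_v\|_m\ll\sqrt m\quad(m\ge2),\\
\|\omega-1\|_m\ll(m/n)^{1/2}\quad(2\le m\le n/2),
\end{gather*}
such that the following holds. Let $P$ be a polynomial of degree at most $N$ in the products $a_xa_ya_z$, and obtain $P^*$ by substituting $a_v=(\omega k/n)^{1/3}b_v$, where $b_v=1+k^{-1/2}\xi_v$. Then $[Pe^{T_0}]=\N\,\E P^*$.
\end{lemma}

\begin{proof}
Against the measure $k!\,k^{-k}\exp(ke^{i\alpha}-ik\alpha)\,d\alpha/2\pi$ on $[-\pi,\pi]$, the function $e^{ij\alpha}$ has integral $(k)_j/k^j$ for $j\ge0$. The density has modulus $O(\sqrt k\,e^{-k\alpha^2/5})$. Apply Lemma~\ref{lem:pos} to the image of this measure under $\alpha\mapsto\sqrt k(e^{i\alpha}-1)$. This gives $\xi_v$ with the stated properties and with $\E b_v^j=(k)_j/k^j$.

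Let $\omega=N^2/(\gamma\gamma')$, where $\gamma,\gamma'$ are independent gamma variables of shape $N+1$ and scale $1$. For integers $0\le j\le N$ we have $\E(N/\gamma)^j=N^j/(N)_j\le e^j$. Also $\|\gamma-N\|_{2m}\ll\sqrt{mN}$ by Bernstein's inequality. The bound on $\omega-1$ follows by Cauchy--Schwarz.

Finally, if $P=\prod a_v^{j_v}$ has degree $j\le N$ in each of the three classes, then
\[
[Pe^{T_0}]=\frac{(N-j)!^2}{n^{N-j}}\prod_v\frac{(k)_{j_v}}{k!}
=\N\,\frac{n^j}{(N)_j^2}\prod_v(k)_{j_v}=\N\,\E P^*.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:E}
We have $\|\cE^*\|_2\ll1$ and $\E\cE^*=e^{-1/(2k)}+O(n^{-c_1})$ for some absolute $c_1\in(0,1/4)$.
\end{lemma}

\begin{proof}
The trilinear form $T_1$ vanishes when one of its arguments is constant, so $T_1^*=\omega k^{-1/2}T_1(\xi)/n$. Lemma~\ref{lem:mom} gives $\|T_0(\xi)/n\|_m\ll m^{3/2}n^{-1/2}$ and
\[
\|T_1^*\|_m\ll m^{1/2}+m^{3/2}n^{-1/2}\ll m^{7/8}\qquad(2\le m\le2M).
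\]
Thus the $m$th term of $\cE^*$ has $L^2$ norm at most $(Cm^{-1/8})^m$. This proves the first claim.

For the second we count as in \cite[Lemma 4.6]{EMM}. Expand $\E T(\xi)^m$ as a sum over $m$-tuples of cells. Let $\mathcal P_1,\mathcal P_2,\mathcal P_3$ be the partitions of $\{1,\dots,m\}$ given by equality of rows, columns, and symbols. A tuple contributes only if these have no singletons. Given the partitions, the tuple is determined by its rows together with one column from each block of $\mathcal P_2\vee\mathcal P_3$. So there are at most $n^{|\mathcal P_1|+|\mathcal P_2\vee\mathcal P_3|}$ tuples, and likewise with the indices permuted. This gives at most $n^{m-1}$ tuples unless all three partitions are the same pairing. For each pairing there are $n^m(1+O(m^2/n))$ tuples, each contributing $(-1)^{m/2}$.

For $2\le m\le\log n$ we also have $\|T_1^*-k^{-1/2}T(\xi)/n\|_m\ll m^2n^{-1/2}$. Hence in this range
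\[
\frac{\E(T_1^*)^m}{m!}=1_{2\mid m}\frac{(-1/(2k))^{m/2}}{(m/2)!}+O\bigl(m^{Cm}n^{-1/2}\bigr),
\]
while $\E T_1^*=0$. Use this for $m\le\eta\log n/\log\log n$, with $\eta$ a small constant, and the bound $(Cm^{-1/8})^m$ for larger $m$.
\end{proof}

\subsection{Repeated and forbidden cells}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
The coefficient $[e^T]$ counts multisets of cells meeting every line $k$ times, where a multiset with multiplicities $(m_e)$ has weight $\prod1/m_e!$. We want those with $m_e\le1_H(e)$ for all $e$. Multiplying $e^T$ by
\[
q_e=1-\bigl(1+1_H(e)a^e\bigr)\exp(-a^e)
\]
restricts the count to multisets that violate this condition at $e$. We truncate $q_e$ at degree $k+1$ in $a^e$, which does not affect $[\,\cdot\,]$. Put
\[
B_j=\sum_{S\subset L,\ |S|\le j}(-1)^{|S|}\prod_{e\in S}q_e.
\]
By the Bonferroni inequalities, $\pl(H;k,D-k)$ lies between the values of $[B_je^T]$ at $j=\lceil\kappa^4\rceil$ and $j=\lceil\kappa^4\rceil+1$. Fix either value. As a polynomial in the $a^e$, $B_j$ has degree $O(\kappa^5)$, and the absolute values of its coefficients have sum $e^{O(\kappa^5)}$. Hence $\|B_j^*\|_4\le e^{O(\kappa^5)}$, and Lemmas~\ref{lem:minor} and~\ref{lem:rep} give
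\begin{equation}\label{eq:bonf}
[B_je^T]=|G^\ab|\,\N\,\bigl(\E B_j^*\cE^*+O(e^{-\sqrt n/2})\bigr).
\end{equation}

The $b_v$ are bounded. By Markov's and McDiarmid's inequalities, with probability $1-O(e^{-n^{1/4}})$ we have $|\omega-1|\le n^{-1/3}$,
\[
\Bigl|\sum_{e\in L\setminus H}b^e-fn\Bigr|\le fn^{2/3},\qquad
\Bigl|\sum_{e\in H}(b^e)^2-Dn(1-1/k)^3\Bigr|\le n^{5/3}.
\]
On this event $q_e^*=\omega kb^e/n+O(k^2/n^2)$ for $e\notin H$, and $q_e^*=\frac12(\omega kb^e/n)^2+O(k^3/n^3)$ for $e\in H$. So, with $\Lambda=kf+(k-1)^3/(2k)\ll\kappa^3$,
\[
\sum_eq_e^*=\Lambda+O(n^{-1/4}),\qquad\sum_e|q_e^*|\ll\kappa^3,\qquad\sum_e|q_e^*|^2\ll\kappa^4/n.
\]
It follows that on this event
\[
B_j^*=\prod_e(1-q_e^*)+O\Bigl(\sum_{i>j}\frac{(C\kappa^3)^i}{i!}\Bigr)=e^{-\Lambda}\bigl(1+O(n^{-1/4})\bigr).
\]
By H\"older's inequality the complementary event contributes at most $\exp(O(\kappa^5)-n^{1/4}/4)$ to $\E B_j^*\cE^*$. Lemma~\ref{lem:E} and \eqref{eq:bonf} now give
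\[
\pl(H;k,D-k)=\bigl(1+O(n^{-c_1})\bigr)|G^\ab|\,\N\,e^{-\Lambda-1/(2k)}.
\]

It remains to compare this with $\M(k,D-k)$. We have $\Lambda+1/(2k)=kf+(k^2-3k+3)/2$. On the other hand,
\[
\binom Dk=\frac{D^k}{k!}\exp\Bigl(-\frac{k(k-1)}{2D}+O\Bigl(\frac{k^3}{n^2}\Bigr)\Bigr),\qquad
\binom{Dn}N=\frac{(Dn)^N}{N!}\exp\Bigl(-\frac{k^2n}{2D}+O\Bigl(\frac{k^3}n\Bigr)\Bigr),
\]
and $(D/n)^N=\exp(-kf+O(kf^2/n))$. Therefore
\[
\binom Dk^{3n}\binom{Dn}N^{-2}=\N\exp\bigl(-kf-(k^2-3k)/2+O(n^{-1/2})\bigr).\qedhere
\]
\end{proof}

\section{Dense plexes}\label{sec:dense}

We now prove Proposition~\ref{prop:dense}. Let $k_r$ be the largest size, and put
\[
d=r-1,\qquad p_s=k_s/D,\qquad R=n^{2c},\qquad\Delta=n\kappa^{-1/3}.
\]
Thus $p_r\ge1/r$ and $r\le R^{1/2}$. Since $c$ is small, each of the finitely many fixed powers of $R$ below is much smaller than each fixed positive power of $\kappa$ below. Integrals over tori are taken with respect to Haar probability measure.

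\subsection{Minor arcs}

Let $\T=\R/2\pi\mathbf Z$, with representatives in $(-\pi,\pi]$. For $\alpha\in\T^d$ set $\alpha_r=0$ and
\[
\phi(\alpha)=\sum_{s=1}^rp_se^{i\alpha_s},\qquad\|\alpha\|^2=\sum_sk_s\alpha_s^2.
\]
Then $|\phi(\alpha)-\phi(\alpha')|\le\|\alpha-\alpha'\|/\sqrt D$. Expanding $|\phi|^2$, and then keeping only the terms with $s'=r$, gives
\begin{equation}\label{eq:phi}
|\phi(\alpha)|\le\exp\Bigl(-\sum_{s<s'}p_sp_{s'}\bigl(1-\cos(\alpha_s-\alpha_{s'})\bigr)\Bigr)
\le\exp\Bigl(-\frac{\|\alpha\|^2}{5rD}\Bigr).
\end{equation}
For $\theta\in(\T^d)^V$ put $\|\theta\|^2=\frac1n\sum_v\|\theta_v\|^2$ and $\theta_e=\theta_x+\theta_y+\theta_z$, and define
\[
W(\theta)=\prod_{e\in H}\phi(\theta_e)\prod_{v,s}e^{-ik_s\theta_{vs}}.
\]
By orthogonality $\int W=\pl(H;k_1,\dots,k_r)\prod_sp_s^{k_sn}$. Let
\[
\beta=\binom D{k_1,\dots,k_r}\prod_sp_s^{k_s},\qquad
I=\frac{3^{-d/2}(2\pi Dn)^{-d}}{p_1\cdots p_r}.
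\]
Stirling's formula gives
\begin{equation}\label{eq:beta}
\beta=\bigl(1+O(r/\kappa)\bigr)(2\pi D)^{-d/2}(p_1\cdots p_r)^{-1/2}\ge n^{-d}.
\end{equation}
Applying it also to the other multinomial coefficient in $\M$, we see that our goal is
\begin{equation}\label{eq:goal}
I\int W=\bigl(1+O(\kappa^{-1/4})\bigr)\,|G^\ab|^d\,3^{-d/2}e^{-3d/2}\beta^{3n}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{-\sqrt n}\beta^{3n})$.

Let $\cG\cong\T^{2d}$ be the group of $\theta$ that take a constant value $g_j$ on each $V_j$, with $g_1+g_2+g_3=0$. Let $\cZ$ be generated by $\cG$ and the points $(\chi(v))_{v\in V}$ for homomorphisms $\chi\colon G\to\T^d$. Since the $k_s$ are admissible, $W$ is invariant under translation by $\cZ$. The group $\cZ$ consists of $|G^\ab|^d$ cosets of $\cG$. By orthogonality of characters, distinct cosets are at distance $\gg\kappa^{1/2}$.

\begin{lemma}\label{lem:loc}
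We have $|W(\theta)|\le\exp\bigl(-n\dist(\theta,\cZ)^2/(Cr)\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we need $\sum_{e\in H}\|\theta_e\|^2\gg n^2\dist(\theta,\cZ)^2$. Translation by $\cZ$ does not change any $\theta_e$, so the same sum over $L\setminus H$ is at most $3fn\dist(\theta,\cZ)^2$. We may therefore take $H=L$. We may also treat each coordinate $s$ separately.

Let $a_j$ be the function $v\mapsto e^{i\theta_{vs}}$ on $V_j$, and put $\E_L|a_1a_2a_3-1|^2=2\tau$. We must show that $\E|a_j-1|^2\ll\tau$ for each $j$ after a translation by $\cZ$. We may assume $\tau<1/4$. By \eqref{eq:fourier} and Parseval's identity, some $\widehat a_1(\rho)$ has operator norm at least $1-\tau>2^{-1/2}$. Parseval's identity then forces $\dim\rho=1$. After translating we have $\E a_1\ge1-\tau$, that is, $\E|a_1-1|^2\le2\tau$. Hence $\E_{y,z}|a_2(y)a_3(z)-1|^2\le8\tau$. This bound holds for some fixed $z$, and by translating $a_2$ and $a_3$ we may assume $a_3(z)=1$. Then $\E|a_2-1|^2\le8\tau$, and so $\E|a_3-1|^2\le32\tau$.
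\end{proof}

Let $\cR=\{\theta:\dist(\theta,\cG)\le R\}$. Since $R^2/r\ge n^{3c}$, the lemma and \eqref{eq:beta} show that
\begin{equation}\label{eq:R}
\int W=|G^\ab|^d\int_\cR W+\text{negligible}.
\end{equation}

\subsection{A single line}

Let $\Pi\subset\R^r$ be the hyperplane orthogonal to $(\sqrt{p_s})$, and let $\Pi_\C$ be its complexification. Dot products are bilinear, $u^2$ means $u\cdot u$, and $|u|$ is the Hermitian norm. Define $\ell\colon\R^d\to\Pi$ by $\ell(\alpha)_s=\sqrt{k_s}\,(\alpha_s-\sum_{s'}p_{s'}\alpha_{s'})$. The quadratic form
\[
|\ell(\alpha)|^2=D\sum_{s<s'}p_sp_{s'}(\alpha_s-\alpha_{s'})^2\ge\|\alpha\|^2/r
\]
has determinant $D^dp_1\cdots p_r$.

Call $\alpha\in\T^d$ \emph{tame} if $|\phi(\alpha)-1|<1/2$, and \emph{wild} otherwise. A wild point has $\|\alpha\|^2\ge D/4$. Fix a smooth function $h\colon\C\to\C$ with $h(w)=1/w$ for $|w-1|\le1/2$, and define a smooth map $\xi\colon\T^d\to\Pi_\C$ by
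\[
\xi(\alpha)_s=\sqrt{k_s}\,\bigl(e^{i\alpha_s}-\phi(\alpha)\bigr)h(\phi(\alpha)).
\]
The Lipschitz bound for $\phi$ and Taylor's theorem give, on the whole torus,
\begin{equation}\label{eq:xi}
|\xi(\alpha)_s|\ll\sqrt{k_s},\qquad|\xi(\alpha)-\xi(\alpha')|\ll\|\alpha-\alpha'\|,\qquad
\xi(\alpha)=i\ell(\alpha)+O(\kappa^{-1/2}\|\alpha\|^2).
\end{equation}
Let $\mu$ be the complex measure $\beta^{-1}\phi(\alpha)^D\prod_se^{-ik_s\alpha_s}\,d\alpha$.

\begin{lemma}\label{lem:mu}
We have $\int d|\mu|\le1+\kappa^{-1/2}$ and $\int e^{\|\alpha\|^2/R^2}d|\mu|\le4$. Up to errors $O(n^{-10})$, the integrals of $1$, $\xi$, and $\xi\xi^T$ against $\mu$ over the tame points are $1$, $0$, and $-\frac D{D-1}\mathrm{id}_\Pi$.
\end{lemma}

\begin{proof}
For $\|\alpha\|\le R$, \eqref{eq:phi} gives $|\phi|^D\le\exp(-\frac12(1-O(R^2/\kappa))|\ell(\alpha)|^2)$. By \eqref{eq:beta} this region has $|\mu|$-measure at most $1+O(rR^2/\kappa)$. For $\|\alpha\|>R$ we have $\beta^{-1}|\phi|^{D-2}\le\exp(-\|\alpha\|^2/(10r))$. The first two claims follow.

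At tame points $\xi_s=\sqrt{k_s}(e^{i\alpha_s}/\phi-1)$. By the last bound we may integrate this expression over the whole torus, with error $O(n^{-10})$. The remaining claims then follow from the multinomial theorem, which gives
\[
\int\frac{e^{i\alpha_s}}{\phi}\,d\mu=\int d\mu=1,\qquad
\int\frac{e^{i\alpha_s+i\alpha_{s'}}}{\phi^2}\,d\mu=\frac{k_sk_{s'}-k_s1_{s=s'}}{p_sp_{s'}D(D-1)}.\qedhere
\]
\end{proof}

\subsection{Fixing the gauge}

Write $\xi_v=\xi(\theta_v)$, and put
\[
u_j=n^{-1/2}\sum_{v\in V_j}\xi_v,\qquad u=u_1+u_2+u_3,\qquad
Q=\frac16\sum_{j<j'}(u_j-u_{j'})^2=\frac{u^2}3-\sum_{j<j'}u_j\cdot u_{j'}.
\]
Let $\cB=\{\theta:\|\theta\|\le R^3\}$. By \eqref{eq:xi},
\begin{equation}\label{eq:re}
|\Re u_j|\le n^{1/2}\kappa^{-1/3},\qquad\Re Q\le\Delta,\qquad\Re u^2\le\Delta\qquad\text{on }\cB.
\end{equation}

Note that $Q$ is a quadratic form in $U=(u_2-u_1,u_3-u_1)\in\Pi_\C^2$. Use $(g_2,g_3)$ as coordinates on $\cG$, and consider the linear map
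\[
U_0(g)=i\sqrt n\,\bigl(\ell(g_2-g_1),\ell(g_3-g_1)\bigr).
\]
Then $Q(U_0(g))=-\frac n2\sum_j|\ell(g_j)|^2$, so the integral of $e^{Q(U_0(g))}$ over $\R^{2d}$, divided by $(2\pi)^{2d}$, equals $I$. Let $J(\theta)$ be the Jacobian determinant of $g\mapsto U(\theta+g)$ at $g=0$, divided by that of $U_0$. It is a complex number of modulus at most $n^{O(r)}$.

\begin{lemma}\label{lem:gauge}
We have $I\int_\cR W=\int_\cB We^QJ+\textup{negligible}$.
\end{lemma}

\begin{proof}
We claim that for $\theta\in\cR$,
\begin{equation}\label{eq:fp}
\int_\cG(1_\cB e^QJ)(\theta+g)\,dg=I+O(e^{-nR^2}).
\end{equation}
We may assume $\|\theta\|\le R$. Then only $\|g\|\le2R^3$ can contribute, and $\theta+g\in\cB$ whenever $\|g\|\le R^3/2$. These $g$ have small coordinates, so we regard them as real vectors. By \eqref{eq:xi}, $u_j(\theta+g)=i\sqrt n\,\ell(g_j)+O(\sqrt nR)$. So on the segment from $U_0(g)$ to $U(\theta+g)$ we have
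\[
\Re Q\le-n\|g\|^2/(4r)+O(nR^2),
\]
which is at most $-nR^4$ when $\|g\|\ge R^3/2$. We may therefore restrict both \eqref{eq:fp} and the Gaussian integral for $I$ to the ball $\|g\|\le R^3/2$.

Up to a common constant factor, the two integrals are now those of the pullbacks of $e^{Q(U)}dU_1\wedge\dots\wedge dU_{2d}$ under $U(\theta+\cdot)$ and $U_0$. This form is closed, since it is holomorphic of top degree. Apply Stokes' theorem to the linear homotopy between the two maps. The difference is an integral over $\{\|g\|=R^3/2\}\times[0,1]$. There $|e^Q|\le e^{-nR^4}$, and all first derivatives of the homotopy are at most $n^{O(1)}$. So the difference is at most $n^{O(r)}e^{-nR^4}$, which proves \eqref{eq:fp}.

Multiply \eqref{eq:fp} by $W(\theta)$ and integrate over $\cR$. Both $W$ and $\cR$ are $\cG$-invariant and $|W|\le1$, so $I\int_\cR W-\int_{\cR\cap\cB}We^QJ$ is negligible. On $\cB\setminus\cR$ we have $\dist(\theta,\cZ)>R$, so the integrand there is negligible by Lemma~\ref{lem:loc} and \eqref{eq:re}.
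\end{proof}

Let $\cA$ be the set of $\theta$ for which every $\theta_v$ is tame. On $\cA$ the Jacobian is a polynomial in the $\xi_v$. Indeed, put $A_s=\xi_s/\sqrt{k_s}$. At a tame point $d\xi=iY\ell(d\alpha)$, where
\[
Y_{ss'}=1_{s=s'}(1+A_s)-\sqrt{p_sp_{s'}}\,(1+A_s)(1+A_{s'}).
\]
For any $\xi\in\Pi_\C$ this matrix is symmetric and kills $(\sqrt{p_s})$, so it acts on $\Pi_\C$. It acts as the identity when $\xi=0$. If $Y_j$ is its average over $V_j$, then
\begin{equation}\label{eq:J}
J=3^{-d}\det\nolimits_{\Pi_\C^2}\begin{pmatrix}Y_1+Y_2&Y_1\\Y_1&Y_1+Y_3\end{pmatrix}.
\end{equation}
This polynomial has modulus at most $e^{O(r)}$ if all $|A_{vs}|\ll1$. It equals $1+O(r\eta)$ if all $|A_{vs}|\le\eta\le1/r$.

\subsection{Reduction to a polynomial}

For any vectors $\xi_v\in\Pi_\C$ and $e=(x,y,z)\in H$, put
\[
w_e=\frac1D\Bigl(\xi_x\cdot\xi_y+\xi_y\cdot\xi_z+\xi_z\cdot\xi_x+\sum_s\frac{\xi_{xs}\xi_{ys}\xi_{zs}}{\sqrt{k_s}}\Bigr).
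\]
Then $1+w_e=\sum_sp_s(1+A_{xs})(1+A_{ys})(1+A_{zs})$. So if $\theta_x,\theta_y,\theta_z$ are tame,
\begin{equation}\label{eq:cell}
\phi(\theta_e)=\phi(\theta_x)\phi(\theta_y)\phi(\theta_z)(1+w_e).
\end{equation}
(Factorizations of this kind underlie the loop series of Chertkov and Chernyak \cite{CC}.) Define
\begin{gather*}
\Xi=\sum_{e\in H}w_e-\sum_{j<j'}u_j\cdot u_{j'},\qquad\Sigma=\sum_{e\in H}|w_e|^2,\qquad X^2=\frac1n\sum_v|\xi_v|^2,\\
\Psi(\lambda)=e^{\lambda\Xi}\prod_{e\in H}(1+\lambda w_e)e^{-\lambda w_e}=\sum_{m\ge0}\Psi_m\lambda^m,\qquad F=\sum_{m=0}^n\Psi_m.
\end{gather*}
Each $\Psi_m$ is a holomorphic polynomial in the $\xi_v$. Since $|1+w|\le\exp(\Re w+|w|^2/2)$, we have
\begin{equation}\label{eq:Psi}
e^Q\prod_{e\in H}(1+w_e)=e^{u^2/3}\Psi(1),\qquad|\Psi(\lambda)|\le\exp\bigl(|\lambda||\Xi|+|\lambda|^2\Sigma/2\bigr).
\end{equation}

The quadratic part of $\Xi$ consists of three forms such as $\sum_{x,y}b_{xy}\,\xi_x\cdot\xi_y$. Here $b_{xy}=1/D-1/n$ if the cell in row $x$ and column $y$ lies in $H$, and $b_{xy}=-1/n$ otherwise. The rows and columns of $b$ sum to zero, and $\|b\|_\HS^2=f/D\le1/\kappa$. By Cauchy--Schwarz, the $s$th cubic sum $\sum_{e\in H}\xi_{xs}\xi_{ys}\xi_{zs}$ has modulus at most $\sqrt n\,(\sum_v|\xi_{vs}|^2)^{3/2}$. So whenever all $|A_{vs}|\ll1$,
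\begin{equation}\label{eq:det}
|\Xi|\ll n\kappa^{-1/2}(X^2+X^3),\qquad\Sigma\ll X^4.
\end{equation}
If $\xi_v=\xi(\theta_v)$ then $X\ll\|\theta\|$.

Let $t$ be a centred Gaussian vector in $\Pi$ with covariance $\frac23\mathrm{id}_\Pi$, and put $t_0=n^{1/2}\kappa^{-1/8}$. Then
\begin{equation}\label{eq:t}
\E_te^{t\cdot u}=e^{u^2/3},\qquad\E_te^{-3|t|^2/2}=3^{-d/2},\qquad
\E_t1_{|t|>\tau}\,e^{|t|^2/4}\le3^{d/2}e^{-\tau^2/4}\quad(\tau\ge0).
\end{equation}

\begin{lemma}\label{lem:poly}
We have
\[
\int_\cB We^QJ=\beta^{3n}\,\E_t1_{|t|\le t_0}\int_\cA e^{t\cdot u}JF\,d\mu^V+\textup{negligible}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mu}, $\mu^V$ has total variation at most $e^\Delta$.

We first discard $\cB\setminus\cA$. A point $\theta$ of this set has between $1$ and $5R^6$ wild lines. Let $v$ be one of them. By \eqref{eq:phi} and the Lipschitz bound for $\phi$, the average of $|\phi(\theta_e)|$ over the $D$ cells of $H$ on $v$ is at most $e^{-1/(20r)}+O(R^3n^{-1/2})$. So the product over these cells is at most $e^{-n/(30r)}$. For the other cells on wild lines use $|\phi|\le1$.

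Apply \eqref{eq:cell} to the set $H'$ of remaining cells. Each tame line contains $D-O(R^6)$ of them, and $\prod_{v\text{ tame}}|\phi(\theta_v)|^{-1}\le\exp(O(R^3\sqrt n))$. Moreover $|H\setminus H'|\ll nR^6$, so \eqref{eq:re} and \eqref{eq:det} give
\[
\Bigl|e^Q\prod_{e\in H'}(1+w_e)\Bigr|\le\exp\Bigl(\tfrac13\Re u^2+|\Xi|+\tfrac12\Sigma+(|H\setminus H'|\,\Sigma)^{1/2}\Bigr)\le e^{\Delta}.
\]
Altogether $|We^QJ|\le e^{-n/(40r)}\prod_{v\text{ tame}}|\phi(\theta_v)|^D$. Integrating, and summing over the possible sets of wild lines, gives at most $e^{-n/(40r)+\Delta}(3n/\beta)^{O(R^6)}\beta^{3n}$. This is negligible.

On $\cA$, \eqref{eq:cell} and \eqref{eq:Psi} give $We^Q\,d\theta=\beta^{3n}e^{u^2/3}\Psi(1)\,d\mu^V$. On $\cB$ we have $|\Psi(\lambda)|\le e^\Delta$ for $|\lambda|\le2$, so $|\Psi(1)-F|\le2^{-n}e^\Delta$ by Cauchy's estimate. By \eqref{eq:re} and \eqref{eq:t}, $e^{u^2/3}$ differs from $\E_t1_{|t|\le t_0}e^{t\cdot u}$ on $\cB$ by at most $3^{d/2}e^{-t_0^2/4}$. Since $t_0^2=\kappa^{1/12}\Delta$, both replacements have a negligible effect on the integral over $\cA\cap\cB$.

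Finally we add $\cA\setminus\cB$. Cauchy's estimate on the circle $|\lambda|=(1+X)^{-3}$ gives $|F|\le e^{O(n)}(1+X)^{3n}$. Also $|t\cdot u|\ll nX$ for $|t|\le t_0$. So for $\|\theta\|>R^3$,
\[
|e^{t\cdot u}JF|\le e^{O(n\|\theta\|)}\le e^{-n}4^{-3n}e^{n\|\theta\|^2/R^2}.
\]
By Lemma~\ref{lem:mu} the integral of the right-hand side against $|\mu|^V$ is at most $e^{-n}$.
\end{proof}

\subsection{The main term}

Fix $t$ with $|t|\le t_0$, and let $Z(t)=\int_{\text{tame}}e^{t\cdot\xi/\sqrt n}\,d\mu$. The exponent has modulus at most $\|\alpha\|/R$. So Taylor's theorem and Lemma~\ref{lem:mu} give $Z(t)=1-|t|^2/(2n)+O(R^3(1+|t|)^3n^{-3/2})$, and hence
\begin{equation}\label{eq:Z}
Z(t)^{3n}=\exp\bigl(-\tfrac32|t|^2+O(R^3(1+|t|)^3n^{-1/2})\bigr)\ll1.
\end{equation}
The measure $Z(t)^{-1}1_{\text{tame}}\,e^{t\cdot\xi/\sqrt n}\mu$ has mass $1$ and total variation $O(1)$. Apply Lemma~\ref{lem:pos} to its image under $\xi$. From now on the $\xi_v$ denote independent copies of the resulting random vector in $\Pi_\C$, and $J$ denotes the polynomial \eqref{eq:J}. Since $JF$ is a holomorphic polynomial,
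\begin{equation}\label{eq:exp}
\int_\cA e^{t\cdot u}JF\,d\mu^V=Z(t)^{3n}\,\E JF.
\end{equation}
By \eqref{eq:xi} and Lemma~\ref{lem:mu} we have $|A_{vs}|\ll1$ and $\E\exp(|\xi_v|^2/(CR^2))\ll1$. The moments $\nu=\E\xi_v$ and $S=\E\xi_v\xi_v^T$ satisfy
\begin{equation}\label{eq:nu}
|\nu|+\|S+\mathrm{id}_\Pi\|_{\mathrm{op}}\ll R^3(1+|t|)n^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:L2}
We have $\|\Xi\|_m\le\kappa^{-1/3}(m+|t|^2)$ for $2\le m\le2n$, and
\[
\|JF\|_2\le\exp\bigl(O(R^4)+|t|^2/4\bigr).
\]
\end{lemma}

\begin{proof}
Write $\xi_v=\nu+(\xi_v-\nu)$ and expand $\Xi$. Its quadratic part does not involve $\nu$, because $b$ has zero row and column sums. Applying Lemma~\ref{lem:mom} to each term and each coordinate $s$ gives
\[
\|\Xi\|_m\ll R^{O(1)}\kappa^{-1/2}\bigl(m+m^{3/2}n^{-1/2}+|\nu|m+|\nu|^2\sqrt{mn}+|\nu|^3n\bigr).
\]
By \eqref{eq:nu}, $|\nu|\le1$ and $|\nu|^2n\ll R^6(1+|t|^2)$. The first claim follows.

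Next, $\E\exp(nX^2/(CR^2))\le e^{O(n)}$, so \eqref{eq:det} gives $\|\Sigma^{1/2}\|_{2n}\ll\|X^2\|_{2n}\ll R^2$. By \eqref{eq:Psi} and Cauchy's estimate on the circle $|\lambda|^{-1}=|\Xi|/m+(\Sigma/m)^{1/2}$,
\[
|\Psi_m|\le e^{3m/2}\bigl(|\Xi|/m+(\Sigma/m)^{1/2}\bigr)^m.
\]
Therefore, for $1\le m\le n$,
\[
\|\Psi_m\|_2\le(C\kappa^{-1/3})^m+(C\kappa^{-1/3}|t|^2/m)^m+(CR^2/\sqrt m)^m.
\]
Sum over $m$ and use $|J|\le e^{O(r)}$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $K=\kappa^{1/100}$. If $|t|\le K$, then with probability $1-O(e^{-K})$,
\[
JF=\bigl(1+O(\kappa^{-1/4})\bigr)e^{-3d/2}.
\]
\end{lemma}

\begin{proof}
With probability $1-O(e^{-K})$ we have $|\xi_v|\le K$ for all $v$. By Markov's inequality and Lemma~\ref{lem:L2} with $m=K^2$, the same is true of the event $|\Xi|\le\kappa^{-1/4}$.

Put $y_e=\xi_x\cdot\xi_y+\xi_y\cdot\xi_z+\xi_z\cdot\xi_x$. By \eqref{eq:nu},
\[
\E y_e^2=3\tr S^2+6\,\nu\cdot S\nu=3d+O(n^{-1/3}).
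\]
Conditioning on $\max|\xi_v|\le K$ preserves independence and this estimate. After conditioning, each $\xi_v$ affects $D^{-2}\sum_{e\in H}y_e^2$ by $O(K^4/n)$. So by McDiarmid's inequality this sum is $3d+O(n^{-1/4})$ with probability $1-O(e^{-K})$.

Suppose all three events hold. Then $Dw_e=y_e+O(K^3\kappa^{-1/2})$ and $|w_e|\ll K^2/n$. Hence $\sum w_e^2=3d+O(\kappa^{-1/4})$ and $\sum|w_e|^3\ll K^6/n$, and so
\[
\Psi(1)=\exp\Bigl(\Xi-\frac12\sum_ew_e^2+O(K^6/n)\Bigr)=\bigl(1+O(\kappa^{-1/4})\bigr)e^{-3d/2}.
\]
Finally $|F-\Psi(1)|\le2^{-n}e^{O(K^4)}$ by \eqref{eq:Psi}, and $J=1+O(rK\kappa^{-1/2})$ by \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Lemmas~\ref{lem:gauge} and~\ref{lem:poly} and \eqref{eq:exp},
\[
I\int_\cR W=\beta^{3n}\,\E_t\bigl(1_{|t|\le t_0}Z(t)^{3n}\,\E JF\bigr)+\text{negligible}.
\]
Consider the range $|t|>K$, and the exceptional event of Lemma~\ref{lem:conc} when $|t|\le K$. By Cauchy--Schwarz, Lemma~\ref{lem:L2}, \eqref{eq:t}, and \eqref{eq:Z}, these contribute at most $\exp(O(R^4)-K/2)$ to the expectation. By Lemma~\ref{lem:conc} and \eqref{eq:Z}, the rest contributes
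\[
\bigl(1+O(\kappa^{-1/4})\bigr)e^{-3d/2}\,\E_t1_{|t|\le K}\,e^{-3|t|^2/2}
=\bigl(1+O(\kappa^{-1/4})\bigr)e^{-3d/2}3^{-d/2}.
\]
Together with \eqref{eq:R}, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
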